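\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\es}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Open}{Open Problem}

\newenvironment{claim}[1]
  {\par\medskip\noindent\textbf{Claim #1.}\ \ignorespaces}{\par\smallskip}
\newcommand{\claimno}{}
\newenvironment{claimproof}[1]
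  {\renewcommand{\claimno}{#1}\par\noindent\textbf{Proof of Claim #1.}\ \ignorespaces}
  {\nopagebreak\hspace*{\fill}$\square_{\text{\,Claim \claimno}}$\par\medskip}

\title{Uniqueness of Prime Models in Simple Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model is prime over a set if it embeds over that set into every model containing it.
Shelah proved that in a countable stable theory the prime model over a set is unique,
provided that some model is constructible over the set, and that this fails for some
countable unstable theories. We prove that the theorem holds for all countable simple
theories. It also holds for supersimple theories of any cardinality, and for
$\lambda$-prime models of simple theories when $\lambda$ is regular and
$\kappa(T)\le\lambda^+$. We then show that the assumption about a constructible model
cannot be removed, even in the stable case: there is a countable superstable theory which,
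for every $\mu\ge 2^{\omega}$, has $2^\mu$ non-isomorphic prime models over a set of
size~$\mu$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{History and Motivation}

Prime models are the model theoretic form of closure operations such as the algebraic, the
real and the differential closure of a field. A model $M$ of a complete theory $T$ is
\emph{prime} over $A\subset M$ if it embeds elementarily over $A$ into every model
containing $A$. Any two prime models over $A$ embed into each other. In order to speak of
\emph{the} closure of $A$, one has to know that they are isomorphic over $A$.

For countable $T$ and $A$ this is Vaught's theorem \cite{Vau}. Morley \cite{Mor} showed
that a totally transcendental theory has a prime model over every set, and Shelah
\cite{Sh72} proved its uniqueness, answering a question of Sacks. Morley's models are
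\emph{constructible}: they are built from $A$ one element at a time, each element having an
isolated type over what came before. Ressayre showed that in any theory there is at most one
constructible model over a given set. This leaves open whether there can be other prime
models besides it. In 1979 Shelah \cite{Sh79} proved that there cannot if $T$ is countable
and stable. He also gave a stable uncountable theory and a countable unstable theory for
which prime models exist over all sets but are not always unique. Textbook accounts can be
found in \cite{Bal} and \cite{TZ}. The analogous results for $\lambda$-prime models of
stable theories are in Chapter~IV of \cite{Sh90}.

Outside the stable theories, uniqueness is known in particular settings. Pillay and
Steinhorn \cite{PS} proved it for o-minimal theories. Chatzidakis \cite{Cha} proved the
existence and uniqueness of $\lambda$-prime models of the simple unstable theory ACFA, for
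$\lambda$ uncountable or $\aleph_\varepsilon$, over algebraically closed difference fields
of characteristic $0$ whose fixed field is pseudo-finite and $\lambda$-saturated. Her
hypotheses make the methods of stability theory available. For a use of such uniqueness
theorems in the study of automorphism groups, see \cite{BCHM}. Hanson \cite{Han} has
extended Ressayre's theorem to continuous logic, and Knight \cite{Kni} and Ulrich \cite{Ulr}
give examples which separate the notions atomic, prime and constructible.

We consider two questions about the hypotheses of Shelah's theorem. As far as we know, both
have remained open.
\begin{itemize}
\item Can ``stable'' be weakened to ``simple''?
\item Can one drop the assumption that a constructible model exists, at least for stable
  theories?
\end{itemize}
\emph{The answer to the first is yes, and the answer to the second is no.}

Let us explain what goes wrong with the stable proof in a simple theory. A prime model $N$
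embeds into the constructible model $M$, and one wants to turn a construction of $M$ into a
construction of $N$. For this, a type which is isolated over a set $C\subset M$ has to
remain isolated over $B=C\cap N$. In a stable theory the open mapping theorem gives this as
soon as the type does not fork over $B$. Now take the random bipartite graph, an infinite
set $B$ of vertices on one side, and a vertex $c$ on the other side with no neighbour in
$B$. The formula ``$x$ is adjacent to $c$'' isolates a complete type over $B\cup\{c\}$, and
this type does not fork over $B$. Its restriction to $B$ says only that $x$ is a new vertex
on the side of $B$, so it is not isolated.

In this example nothing in $B$ resembles $c$. We show that in a simple theory this is the
only obstacle: isolation does descend from $C$ to $B$ if tuples from $C$ can be imitated
inside $B$ (Lemma~\ref{lem:Descent}). The rest of the proof consists in finding a
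filtration of $M$, with small steps, along which such imitations exist. Here we use that
$N$ is a model, which the stable proof does not need. Our results include the following,
all in ZFC:
\begin{itemize}
\item If $T$ is countable and simple, or supersimple of any cardinality, then a
  constructible model over $A$ is the only prime model over $A$.
\item If $T$ is countable and simple and has prime models over all sets, then they are
  unique.
\item A countable superstable theory can have $2^{|A|}$ non-isomorphic prime models over an
  infinite set $A$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Notations and Conventions}

\subsubsection{Set Theory}
The letter $\lambda$ always denotes an infinite regular cardinal, and \emph{small} means of
size less than $\lambda$. A reader who is interested only in ordinary prime models may take
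$\lambda=\omega$, so that small means finite. The symbol $\subset$ allows equality. We write
$H(\theta)$ for the set of all sets of hereditary cardinality less than $\theta$.

\subsubsection{Model Theory}
$T$ is a complete first-order theory, possibly many-sorted, with monster model $\mon$. Sets
of parameters are subsets of $\mon$, and models are elementary submodels of $\mon$ unless
something else is said. Tuples may be infinite, and we pass freely between a set and a tuple
enumerating it. We write $Bc$ for $B\cup c$, and $c\equiv_B c'$ for $\tp(c/B)=\tp(c'/B)$.
For formulas or sets of formulas, $p\vdash q$ means that every realization of $p$ in $\mon$
realizes $q$. By $a\downarrow_B C$ we mean that $\tp(a/BC)$ does not fork over $B$.

\subsection{Ground Work}

Everything in this section is standard. We include the short proofs, since we need the
statements for an arbitrary regular $\lambda$ and an arbitrary language.

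\subsubsection{Isolation}

\begin{Def}\label{def:Basic}\
\begin{enumerate}
\item The type of a small tuple over $B$ is \emph{$\lambda$-isolated} if it is implied by a
  small subset of itself. A set $D$ is \emph{$\lambda$-atomic} over $B$ if every finite
  tuple from $D$ has a $\lambda$-isolated type over $B$.
\item A set $D\supset A$ is \emph{$\lambda$-constructible} over $A$ if $D\setminus A$ has an
  enumeration $(b_i)_{i<\rho}$ without repetitions such that each $\tp(b_i/Ab_{<i})$ is
  $\lambda$-isolated. Here $b_{<i}=\{b_j\mid j<i\}$.
\item A model $N$ is \emph{$\lambda$-compact} if it realizes every small consistent set of
  formulas over $N$ in one variable.
\item A model is \emph{$\lambda$-primary} over $A$ if it is $\lambda$-compact and
  $\lambda$-constructible over $A$. It is \emph{$\lambda$-prime} over $A$ if it is
  $\lambda$-compact, contains $A$, and embeds elementarily over $A$ into every
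  $\lambda$-compact model containing $A$.
\end{enumerate}
\end{Def}

Every model is $\omega$-compact, so $\omega$-prime means prime. For $\lambda>|T|$,
$\lambda$-compact means $\lambda$-saturated. By treating the variables one at a time, one
sees that a $\lambda$-compact model also realizes small consistent sets of formulas in a
small tuple of variables.

\begin{Lemma}\label{lem:Atomic}
Suppose that $D\supset B$ is $\lambda$-atomic over $B$.
\begin{enumerate}
\item If $c$ and $d$ are small tuples from $D$, then $\tp(c/Bd)$ is $\lambda$-isolated.
\item If $|D\setminus B|\le\lambda$, then $D$ is $\lambda$-constructible over $B$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The tuple $cd$ has fewer than $\lambda$ finite subtuples and $\lambda$ is regular, so
$\tp(cd/B)$ is implied by a small subset $\pi(x,y)$. Then $\pi(x,d)\vdash\tp(c/Bd)$. For
(2), enumerate $D\setminus B$ in order type at most $\lambda$ and use (1).
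\end{proof}

\subsubsection{Closed Sets}\label{ssec:Closed}
Suppose that $M$ is $\lambda$-constructible over $A$. Fix an enumeration $(b_i)_{i<\rho}$ as
in Definition~\ref{def:Basic} and small sets $\pi_i\subset\tp(b_i/Ab_{<i})$ with
$\pi_i\vdash\tp(b_i/Ab_{<i})$. Let $D_i\subset b_{<i}$ be the set of parameters of $\pi_i$
outside $A$. A set $C\subset M$ is \emph{closed} if $b_i\in C$ implies $D_i\subset C$.
Unions and intersections of closed sets are closed, and $A$ is closed.

\begin{Lemma}\label{lem:Closed}\
\begin{enumerate}
\item Every small subset of $M$ is contained in a small closed set.
\item Suppose that $C\supset A$ is closed, $g\colon C\to\mon$ is the identity on $A$, and
  $g(b_i)$ realizes $g(\pi_i)$ whenever $b_i\in C$. Then $g$ is elementary.
\item If $C\supset A$ is closed, then $M$ is $\lambda$-atomic over $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By induction on $i$ and the regularity of $\lambda$, each $b_i$ belongs to a small
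closed set. Use regularity once more.

(2) By induction on $i$, the map $g$ is elementary on $A\cup(C\cap b_{<i})$. Indeed, if
$b_i\in C$, then the parameters of $\pi_i$ lie in this set, and $\pi_i$ implies the type of
$b_i$ over it.

(3) By (1) it suffices to show that $\tp((c\setminus C)/C)$ is $\lambda$-isolated for every
small closed $c$, since one can pass to a subtuple by existential quantification. Let
$\Sigma$ be the union of the sets $\pi_i$ for $b_i\in c\setminus C$, with each element of
$c\setminus C$ represented by its own variable. This is a small subset of the type in
question. Any realization of $\Sigma$, together with $\id_C$, gives a map on $C\cup c$ to
which (2) applies. So $\Sigma$ implies the type.
\end{proof}

\begin{Thm}[Ressayre, see \cite{Sh90}, Chapter IV]\label{thm:Ressayre}
A $\lambda$-primary model over $A$ is $\lambda$-prime over $A$, and any two
$\lambda$-primary models over $A$ are isomorphic over $A$.
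\end{Thm}
\begin{proof}
For the first statement, realize the images of the sets $\pi_i$ one after another. For the
second, let $M$ and $M'$ be $\lambda$-primary over $A$. Let $f_0\supset\id_A$ be a maximal
elementary bijection between a closed subset of $M$ and a closed subset of $M'$. Suppose,
say, that $b\in M\setminus\dom f_0$. We define elementary maps $f_0\subset f_1\subset\cdots$
between subsets of $M$ and $M'$, each adding a small set to the previous one, such that
$b\in\dom f_1$, the set $\dom f_n$ is closed for odd $n$, and $\ran f_n$ is closed for even
$n$. This is possible because both models are $\lambda$-compact and, by Lemmas
\ref{lem:Atomic} and \ref{lem:Closed}, their small tuples have $\lambda$-isolated types over
$\dom f_n$ and $\ran f_n$ respectively. The union of the maps $f_n$ contradicts maximality.
\end{proof}

\subsubsection{Simplicity}
A theory is \emph{simple} if no formula has the tree property \cite{Sh80}. We need only the
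following properties, for which see \cite{Kim} or Chapter~7 of \cite{TZ}.

\begin{Fact}\label{fact:Simple}
Suppose that $T$ is simple.
\begin{enumerate}
\item There is no formula $\sigma(x,z)$ such that for every $k<\omega$ there are parameters
  $(z_\eta)_{\eta\in k^{\le k}}$ for which $\{\sigma(x,z_{\eta\restriction l})\mid l\le k\}$
  is consistent for each $\eta\in k^k$, while $\sigma(x,z_\eta)\land\sigma(x,z_\nu)$ is
  inconsistent whenever $\eta\ne\nu$ are immediate successors of the same node.
\item The relation $\downarrow$ is symmetric and has finite character, and
  $a\downarrow_B B$ always holds. For $B\subset C\subset D$ we have $a\downarrow_B D$ if and
  only if $a\downarrow_B C$ and $a\downarrow_C D$.
\item If $a\downarrow_B C$, then no formula of $\tp(a/BC)$ divides over $B$.
\end{enumerate}
\end{Fact}

As usual, $\kappa(T)\le\lambda^+$ means that for every element $a$ and every set $B$ there
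is $B_0\subset B$ with $|B_0|\le\lambda$ and $a\downarrow_{B_0}B$. This holds if $T$ is
simple and $|T|\le\lambda$. It holds for all $\lambda$ if $T$ is supersimple.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple Theories}

This section is devoted to the following two theorems.

\begin{Thm}[$\lambda$ regular]\label{thm:Unique}
Suppose that $T$ is simple and $\kappa(T)\le\lambda^+$. If there is a $\lambda$-primary
model over $A$, then all $\lambda$-prime models over $A$ are isomorphic over $A$.
\end{Thm}

\begin{Thm}[$\lambda$ regular]\label{thm:Submodel}
Suppose that $T$ is simple and $\kappa(T)\le\lambda^+$. Let $M$ be a model which is
$\lambda$-constructible over $A$, and let $N$ be a $\lambda$-compact model with
$A\subset N\subset M$. Then $N$ is $\lambda$-constructible over $A$.
\end{Thm}

The first follows from the second. A $\lambda$-prime model embeds over $A$ into the
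$\lambda$-primary one, its image is $\lambda$-primary by Theorem~\ref{thm:Submodel}, and
Theorem~\ref{thm:Ressayre} applies. Theorem~\ref{thm:Submodel} will follow from Lemmas
\ref{lem:Descent}, \ref{lem:Indep} and~\ref{lem:Retract}.

\subsection{Descent of Isolation}

The next lemma takes the place of the open mapping theorem.

\begin{Lemma}\label{lem:Descent}
Suppose that $T$ is simple, $B\subset C$, $b$ is a finite tuple, and
\begin{enumerate}
\item $\tp(b/C)$ is $\lambda$-isolated,
\item $b\downarrow_B C$,
\item for every small tuple $c$ from $C$ and every small $d\subset B$ there is a tuple $c'$
  from $B$ with $c'\equiv_d c$.
\end{enumerate}
Then some small subset of $\tp(b/B)$ implies $\tp(b/C)$.
\end{Lemma}
\begin{proof}
By (1) there are a small tuple $c$ from $C$ and a small non-empty set $\pi(x,y)$ of formulas
without parameters such that $\pi(x,c)\subset\tp(b/C)$ and $\pi(x,c)\vdash\tp(b/C)$. We may
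assume that $\pi$ is closed under conjunction up to logical equivalence. By compactness,
every formula of $\tp(b/C)$ is then implied by a single formula $\psi(x,c)$ with
$\psi\in\pi$.

\begin{claim}{1}
There is a small $d\subset B$ such that $b$ realizes $\pi(x,c')$ for every tuple $c'$ from
$B$ with $c'\equiv_d c$.
\end{claim}
\begin{claimproof}{1}
For $\varphi\in\pi$ let $W_\varphi$ be the set of tuples $c'$ from $B$ such that
$\varphi(x,c)\land\varphi(x,c')$ is inconsistent. Let us show that some formula
$\delta_\varphi(y)\in\tp(c/B)$ has no solution in $W_\varphi$.

Otherwise there is an ultrafilter $\mathcal U$ on $W_\varphi$ such that every formula of
$\tp(c/B)$ holds $\mathcal U$-almost everywhere. Let $q(y)$ be the set of all formulas over
$\mon$ which hold $\mathcal U$-almost everywhere. This is a complete global type extending
$\tp(c/B)$. It is finitely satisfiable in $B$, hence invariant over $B$, and it contains
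$$\lnot\exists x\,(\varphi(x,c)\land\varphi(x,y)).$$
Put $c^0=c$, and for $n>0$ let $c^n$ realize the restriction of $q$ to $Bc^0\cdots c^{n-1}$.
By invariance, $(c^n)_{n<\omega}$ is indiscernible over $B$. Since
$\varphi(x,c^0)\land\varphi(x,c^1)$ is inconsistent, $\varphi(x,c)$ divides over $B$. This
contradicts (2).

Let $d$ be the set of parameters of the formulas $\delta_\varphi$, $\varphi\in\pi$. Suppose
that $c'$ is a tuple from $B$, that $c'\equiv_d c$, and that $\varphi(b,c')$ fails for some
$\varphi\in\pi$. Then $\lnot\varphi(x,c')\in\tp(b/C)$, so
$\psi(x,c)\vdash\lnot\varphi(x,c')$ for some $\psi\in\pi$. Hence
$c'\in W_{\varphi\land\psi}$. But $c'$ satisfies $\delta_{\varphi\land\psi}$, a
contradiction.
\end{claimproof}

\begin{claim}{2}
There is a tuple $c'$ from $B$ with $c'\equiv_d c$ and $\pi(x,c')\vdash\pi(x,c)$.
\end{claim}
\begin{claimproof}{2}
Suppose not. Using (3) and the regularity of $\lambda$, choose tuples $c_i$ from $B$ for
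$i<\lambda$ such that $c_i$ and $c$ have the same type over $d\cup\bigcup_{j<i}c_j$. Thus
$$c_ic_j\equiv c_ic\quad\text{for all }i<j<\lambda.\eqno(*)$$
By Claim~1 we have $\pi(x,c_i)\subset\tp(b/C)$, so $\pi(x,c)\vdash\pi(x,c_i)$. By our
assumption the converse implication fails. So we can choose
$\varphi_i,\psi_i,\chi_i\in\pi$, in this order, such that
$$\pi(x,c_i)\nvdash\varphi_i(x,c),\qquad \psi_i(x,c)\vdash\varphi_i(x,c_i),\qquad
  \chi_i(x,c)\vdash\psi_i(x,c_i).$$
Since $\pi$ is small, one triple $(\varphi,\psi,\chi)$ is chosen for infinitely many $i$.
Keep the first $\omega$ of these indices and renumber them. By $(*)$, for all $n<m<\omega$,
\begin{itemize}
\item[(i)] $\pi(x,c_m)\vdash\pi(x,c_n)$,
\item[(ii)] $\pi(x,c_n)\nvdash\varphi(x,c_m)$,
\item[(iii)] $\psi(x,c_m)\vdash\varphi(x,c_n)$,
\item[(iv)] $\chi(x,c_m)\vdash\psi(x,c_n)$.
\end{itemize}
By (ii) there is, for each $l<\omega$, a tuple $a_l$ realizing
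$\pi(x,c_l)\cup\{\lnot\varphi(x,c_{l+1})\}$. It satisfies $\chi(x,c_n)$ for $n\le l$ by (i),
and $\lnot\psi(x,c_m)$ for $m\ge l+2$ by (iii).

Let $\sigma(x;y,y')$ be the formula $\chi(x,y)\land\lnot\psi(x,y')$. Given $k<\omega$,
choose intervals $[n_\eta,m_\eta]$ of natural numbers for $\eta\in k^{\le k}$, with
$m_\eta\ge n_\eta+2$, such that the intervals of the immediate successors of $\eta$ are
pairwise disjoint subintervals of $[n_\eta,m_\eta]$. Attach to $\eta$ the formula
$\sigma(x;c_{n_\eta},c_{m_\eta})$. If $\eta\in k^k$, then $a_{n_\eta}$ satisfies all the
formulas attached to initial segments of $\eta$. If $\eta$ and $\nu$ are distinct immediate
successors of one node, say with $m_\eta<n_\nu$, then
$\chi(x,c_{n_\nu})\vdash\psi(x,c_{m_\eta})$ by (iv), so their formulas contradict each
other. This is impossible by Fact~\ref{fact:Simple}(1).
\end{claimproof}

For $c'$ as in Claim~2, the set $\pi(x,c')$ is a small subset of $\tp(b/B)$ by Claim~1, and
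it implies $\tp(b/C)$.
\end{proof}

\begin{Remark}
The pattern formed by $\chi$ and $\lnot\psi$ in Claim~2 is essentially the one by which
Shelah characterizes $\mathrm{SOP}_3$ in \cite{Sh96}. When $\lambda=\omega$, the set $\pi$
can be taken to be a single formula, and (i) and (ii) already give the strict order
property.
\end{Remark}

\subsection{Covering a Construction by Elementary Submodels}\label{ssec:Cover}

From here until the end of the proof of Theorem~\ref{thm:Submodel}, let $T$, $A$, $N$ and
$M$ be as in that theorem, and let $(b_i,\pi_i,D_i)_{i<\rho}$ be as in
Section~\ref{ssec:Closed}. As in Shelah's proof \cite{Sh79}, we will close our sets under
bases for forking. Since $\kappa(T)\le\lambda^+$, for each $i<\rho$ there is a set $E_i$
with
$$E_i\subset N\cup b_{<i},\qquad |E_i|\le\lambda,\qquad b_i\downarrow_{E_i}N\cup b_{<i}.$$
Fix a well ordering $\lhd$ of the set of all functions from small subsets of $M$ into $N$.
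Let $\mathfrak p$ be the tuple consisting of $\lambda$, $A$, $N$, $M$, the satisfaction
relation of $M$, the sequence $(b_i,\pi_i,D_i,E_i)_{i<\rho}$ and $\lhd$. Let $\theta$ be a
sufficiently large regular cardinal.

By recursion on $\alpha<\rho$, choose $Y_\alpha\preccurlyeq H(\theta)$ such that
\begin{itemize}
\item[(Y1)] $|Y_\alpha|=\lambda$, $\lambda\subset Y_\alpha$, $\mathfrak p\in Y_\alpha$ and
  $\la Y_\beta\mid\beta<\alpha\ra\in Y_\alpha$,
\item[(Y2)] if $\lambda>\omega$, then $Y_\alpha$ is the union of a continuous increasing
  chain $\la Y_\alpha^\xi\mid\xi<\lambda\ra$ of small sets, each of which is an element of
  $Y_\alpha$.
\end{itemize}
For (Y2), take a continuous chain of small elementary submodels with
$\xi,Y_\alpha^\xi\in Y_\alpha^{\xi+1}$. Sequences satisfying (Y1) are the long approximation
sequences of Milovich \cite{Mil}, which go back to an idea of Davies \cite{Dav}. Note that
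the models $Y_\alpha$ need not form a chain.

Every element of $Y_\alpha$ of size at most $\lambda$ is a subset of $Y_\alpha$. In
particular, $Y_\beta\subset Y_\alpha$ for all $\beta\in Y_\alpha\cap\alpha$. Also
$\alpha\in Y_\alpha$, and so $b_\alpha\in Y_\alpha$.

\begin{Def}
The \emph{rank} $\rk(x)$ of $x\in M\setminus A$ is the least $\alpha$ with $x\in Y_\alpha$.
For $J\subset\rho$ and $\alpha<\rho$ put
$$C_J=A\cup\bigcup_{\beta\in J}(M\cap Y_\beta),\qquad B_J=N\cap C_J,\qquad
  J_\alpha=Y_\alpha\cap\alpha.$$
An ordinal $\gamma\le\rho$ is a subset of $\rho$, so this defines $C_\gamma$ and $B_\gamma$
as well. We call $J$ \emph{good} if for every finite tuple $b$ from $N$ some small subset of
$\tp(b/B_J)$ implies $\tp(b/C_J)$.
\end{Def}

If $x\in(M\setminus A)\cap Y_\alpha$ and $\rk(x)<\alpha$, then $\rk(x)$ is definable from
$x$ and $\la Y_\beta\mid\beta<\alpha\ra$, so $\rk(x)\in J_\alpha$. This gives
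\begin{align}
& Y_{\rk(x)}\subset Y_\alpha\quad\text{for all }x\in(M\setminus A)\cap Y_\alpha,
  \tag{R1}\\
& C_{J_\alpha}\setminus A=\{x\in(M\setminus A)\cap Y_\alpha\mid\rk(x)<\alpha\}.
  \tag{R2}
\end{align}

We are going to show that every $J\subset\rho$ is good. The first two hypotheses of
Lemma~\ref{lem:Descent} are easy to check.

\begin{Lemma}\label{lem:Indep}
For every $J\subset\rho$, the model $M$ is $\lambda$-atomic over $C_J$, and
$N\downarrow_{B_J}C_J$.
\end{Lemma}
\begin{proof}
If $b_i\in Y_\alpha$, then $D_i$ and $E_i$ are elements of $Y_\alpha$ and hence subsets of
it. So $b_i\in C_J$ implies $D_i\cup E_i\subset C_J$. In particular $C_J$ is closed, and the
first statement follows from Lemma~\ref{lem:Closed}(3).

For $i\le\rho$ let $F_i=C_J\cap(N\cup b_{<i})$. Then $F_0=B_J$ and $F_\rho=C_J$. We show
$N\downarrow_{B_J}F_i$ by induction on $i$. The case $i=0$ is trivial, limit steps follow
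from finite character, and $F_{i+1}=F_i$ if $b_i\notin C_J$. Suppose that $b_i\in C_J$. Then
$E_i\subset F_i\subset N\cup b_{<i}$, so $b_i\downarrow_{F_i}N$. By symmetry
$N\downarrow_{F_i}F_{i+1}$, and by transitivity $N\downarrow_{B_J}F_{i+1}$.
\end{proof}

\subsection{Partial Retractions}

It remains to obtain hypothesis (3) of Lemma~\ref{lem:Descent}. Since $M$ is
$\lambda$-atomic over $A$ and $N$ is $\lambda$-compact, a small tuple from $M$ can always be
copied into $N$ over a small subset of $N$. The difficulty is to make the copy land in
$B_J$, which need not be a model. We do this by moving each element within the first
$Y_\alpha$ that contains it.

\begin{Lemma}\label{lem:Retract}
Let $\gamma\le\rho$, and suppose that $J_\alpha$ is good for all $\alpha<\gamma$. Let
$c^*\subset C_\gamma$ and $d^*\subset B_\gamma$ be small. Then there is an elementary map
$g\colon A\cup c^*\cup d^*\to N$ which is the identity on $A\cup d^*$ and satisfies
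$g(x)\in Y_{\rk(x)}$ for all $x\in c^*\setminus A$.
\end{Lemma}
\begin{proof}
For a set $c\subset M\setminus A$, write $c_\alpha$ for the set of its elements of rank
$\alpha$, and $c_{<\alpha}$ for the set of those of rank less than $\alpha$. We first
enlarge $c^*$ and $d^*$.

\begin{claim}{1}
There are small sets $c\subset C_\gamma\setminus A$ and $d\subset c\cap N$, with
$c^*\setminus A\subset c$ and $d^*\setminus A\subset d$, such that
\begin{itemize}
\item[(a)] $c$ is closed,
\item[(b)] $\tp\bigl(d_\alpha/A\cup(d\cap C_{J_\alpha})\bigr)\vdash
  \tp(d_\alpha/C_{J_\alpha})$ for all $\alpha<\gamma$,
\item[(c)] if $c_\alpha\ne\es$, then $c\cap Y_\alpha$ and $d\cap Y_\alpha$ are elements of
  $Y_\alpha$.
\end{itemize}
\end{claim}
\begin{claimproof}{1}
Let $t$ be a non-empty finite subset of $N\setminus A$ whose elements all have the same rank
$\alpha<\gamma$. Since $J_\alpha$ is good, we can fix a small set
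$P(t)\subset B_{J_\alpha}\setminus A$ with
$$\tp(t/A\cup P(t))\vdash\tp(t/C_{J_\alpha}).$$
By (R2), all elements of $P(t)$ have rank less than $\alpha$.

Suppose first that $\lambda=\omega$. Start with $d^*\setminus A$. Let $t$ be the set of its
elements of the largest rank, and add $P(t)$. Then do the same with the next largest rank
occurring in the enlarged set, and so on. The ranks treated decrease, so the process stops
with a finite set $d$. No step adds an element of a rank which has already been treated, so
(b) holds. Let $c$ be a finite closed set containing $d\cup(c^*\setminus A)$. Since
$C_\gamma\setminus A$ is closed, we can take $c$ inside it. Clause (c) holds because
$Y_\alpha$ contains all its finite subsets.

Suppose now that $\lambda>\omega$. Choose a small $Z\preccurlyeq H(\theta)$ such that
$\xi=Z\cap\lambda$ is an ordinal, $c^*\cup d^*\subset Z$, and $Z$ contains $\mathfrak p$,
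the function $P$, and the sequences $\la Y_\alpha\mid\alpha<\rho\ra$ and
$\la Y_\alpha^\zeta\mid\alpha<\rho,\ \zeta<\lambda\ra$. Then $\xi<\lambda$ is a limit
ordinal, and every small element of $Z$ is a subset of $Z$. Put
$$c=Z\cap(C_\gamma\setminus A),\qquad d=c\cap N.$$
If $b_i\in c$, then $D_i\subset c$, which gives (a). If $t\subset d_\alpha$ is finite and
non-empty, then $P(t)\subset d$, which gives (b). Finally, if $c_\alpha\ne\es$, then
$\alpha\in Z\cap\gamma$, and by elementarity and (Y2)
$$Z\cap Y_\alpha=\bigcup_{\zeta<\xi}Y_\alpha^\zeta=Y_\alpha^\xi\in Y_\alpha.$$
So $c\cap Y_\alpha=Y_\alpha^\xi\cap(M\setminus A)$ and
$d\cap Y_\alpha=Y_\alpha^\xi\cap(N\setminus A)$ belong to $Y_\alpha$.
\end{claimproof}

Let $e_\alpha=c\cap C_{J_\alpha}$. By (R2), $c\cap Y_\alpha$ is the disjoint union of
$e_\alpha$ and $c_\alpha$, and $e_\alpha\subset c_{<\alpha}$. Put $g\rest A=\id_A$. By
recursion on $\alpha<\gamma$, let $g\rest c_\alpha$ be the $\lhd$-least function
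$h\colon c_\alpha\to N$ such that
$$h\text{ is the identity on }d_\alpha,\text{ and }\id_A\cup(g\rest e_\alpha)\cup h
  \text{ is elementary.}\eqno(\star)$$

\begin{claim}{2}
Such an $h$ exists at every step, and the resulting map $g\colon A\cup c\to N$ is
elementary.
\end{claim}
\begin{claimproof}{2}
Let $\alpha\le\gamma$, and suppose that the recursion has succeeded below $\alpha$. If
$b_i\in c_\beta$ with $\beta<\alpha$, then $D_i\subset c\cap Y_\beta=e_\beta\cup c_\beta$.
So $c_{<\alpha}$ is closed, and $g(b_i)$ realizes $g(\pi_i)$ by $(\star)$ at step $\beta$.
By Lemma~\ref{lem:Closed}(2), $g$ is elementary on $A\cup c_{<\alpha}$. For $\alpha=\gamma$
this is the second statement of the claim.

Now let $\alpha<\gamma$. We check that
$$g'=\id_A\cup(g\rest e_\alpha)\cup\id_{d_\alpha}$$
is elementary. Suppose that $\varphi(d_\alpha,e_\alpha)$ holds, where $\varphi$ is a formula
over $A$. By (b) there is a formula $\chi(z)$ over $A\cup(d\cap C_{J_\alpha})$, true of
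$d_\alpha$, such that $\chi(z)\vdash\varphi(z,e_\alpha)$. The map $g$ is elementary on
$A\cup e_\alpha$ and fixes the parameters of $\chi$, which lie in this set. So
$\chi(z)\vdash\varphi(z,g(e_\alpha))$, and $\varphi(d_\alpha,g(e_\alpha))$ holds.

By Lemmas \ref{lem:Closed}(3) and \ref{lem:Atomic}(1), the type
$\tp(c_\alpha/Ae_\alpha d_\alpha)$ is $\lambda$-isolated. Its image under $g'$ is therefore
implied by a small consistent set of formulas over $N$. Since $N$ is $\lambda$-compact, the
image is realized in $N$, and a realization gives a function $h$ satisfying $(\star)$.
\end{claimproof}

\begin{claim}{3}
$g[c_\alpha]\subset Y_\alpha$ for all $\alpha<\gamma$.
\end{claim}
\begin{claimproof}{3}
We may assume that $c_\alpha\ne\es$. Let $\beta$ be the rank of an element of
$c\cap Y_\alpha$. By (R1), $Y_\beta\subset Y_\alpha$, so $c_\beta$, $d_\beta$ and $e_\beta$
are subsets of $c\cap Y_\alpha$. These three sets can be read off from
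$$c\cap Y_\alpha,\qquad d\cap Y_\alpha\qquad\text{and}\qquad
  \la Y_{\beta'}\mid\beta'<\alpha\ra.$$
This is clear for $\beta<\alpha$. For $\beta=\alpha$, note that $e_\alpha$ is the part of
$c\cap Y_\alpha$ inside $\bigcup_{\beta'<\alpha}Y_{\beta'}$, and $c_\alpha$ is the rest.
Step $\beta$ of the recursion refers only to $c_\beta$, $d_\beta$, $g\rest e_\beta$ and
$\mathfrak p$. Hence $g\rest(c\cap Y_\alpha)$ is definable in $H(\theta)$, by the same
recursion, from the three displayed parameters and $\mathfrak p$. All of them belong to
$Y_\alpha$, by (c) and (Y1). So $g\rest(c\cap Y_\alpha)\in Y_\alpha$. Its range is small,
and is therefore a subset of $Y_\alpha$.
\end{claimproof}

The restriction of $g$ to $A\cup c^*\cup d^*$ is as required.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:Submodel}]
We show by induction on $\gamma\le\rho$ that every $J\subset\gamma$ is good. For
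$\alpha<\gamma$, the set $J_\alpha\subset\alpha$ is good by the induction hypothesis, so
Lemma~\ref{lem:Retract} applies to $\gamma$.

Let $J\subset\gamma$, and let $c\subset C_J$ and $d\subset B_J$ be small. Let $g$ be given
by Lemma~\ref{lem:Retract} for these two sets. If $x\in c\setminus A$, then $x\in Y_\alpha$
for some $\alpha\in J$, and by (R1)
$$g(x)\in N\cap Y_{\rk(x)}\subset N\cap Y_\alpha\subset B_J.$$
So $g(c)$ is a tuple from $B_J$ with $g(c)\equiv_d c$. This is hypothesis (3) of
Lemma~\ref{lem:Descent} for $B_J\subset C_J$. By Lemma~\ref{lem:Indep}, hypotheses (1) and
(2) hold for every finite tuple $b$ from $N$. Hence $J$ is good.

In particular, $N$ is $\lambda$-atomic over $B_\gamma$ for every $\gamma\le\rho$. The sets
$B_\gamma$ form a continuous increasing chain with $B_0=A$ and $B_\rho=N$, and
$B_{\gamma+1}\setminus B_\gamma\subset Y_\gamma$ has size at most $\lambda$. By
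Lemma~\ref{lem:Atomic}(2), each $B_{\gamma+1}$ is $\lambda$-constructible over $B_\gamma$.
Concatenating these constructions, we get a construction of $N$ over $A$.
\end{proof}

This proves Theorem~\ref{thm:Unique} as well.

\begin{Cor}\label{cor:Countable}
Suppose that $T$ is countable and simple, or that $T$ is supersimple. If $M$ is a
constructible model over $A$, then every prime model over $A$ is isomorphic to $M$ over $A$.
\end{Cor}
\begin{proof}
In both cases $\kappa(T)\le\omega_1$. Apply Theorem~\ref{thm:Unique} with $\lambda=\omega$.
\end{proof}

\begin{Cor}
If a countable simple theory has a prime model over every set, then the prime model over
each set is unique up to isomorphism over that set.
\end{Cor}
\begin{proof}
It is enough to see that the isolated types are dense over every set, because then a
constructible model over any set is obtained by repeatedly realizing isolated types. We
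recall the standard argument. Suppose that a consistent formula $\varphi(x)$ over $B$
belongs to no isolated type over $B$. Then every consistent formula over $B$ which implies
$\varphi$ splits into two consistent formulas over $B$. By closing off in $\omega$ steps, we
find a countable $B_0\subset B$ which contains the parameters of $\varphi$ and has the same
property. By the omitting types theorem, a prime model over $B_0$ is atomic over $B_0$. But
it contains a solution of $\varphi$, a contradiction.
\end{proof}

\begin{Remark}
The two examples in \cite{Sh79} show that the bound on $\kappa(T)$ cannot be omitted from
Theorem~\ref{thm:Unique} even for stable theories, and that simplicity cannot be omitted
from Corollary~\ref{cor:Countable} for countable theories. We make no claim about the
existence of $\lambda$-primary models, and our proof does not cover the singular cardinals
and $\aleph_\varepsilon$, which are included in the theorem of \cite{Cha} on difference
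fields.
\end{Remark}

\begin{Open}
Does Corollary~\ref{cor:Countable} hold for countable $\mathrm{NSOP}_1$ theories? Does it
hold for all countable theories without the strict order property?
\end{Open}

\begin{Open}
Does Theorem~\ref{thm:Unique} have an analogue for singular $\lambda$, and for
$\aleph_\varepsilon$-prime models of supersimple theories?
\end{Open}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime Models Without Constructions}

We turn to the second question. The result of this section is:

\begin{Thm}\label{thm:Many}
There is a countable complete superstable theory $T$ such that for every cardinal
$\mu\ge 2^\omega$ there is a set $A$ of size $\mu$ over which $T$ has $2^\mu$ prime models,
pairwise non-isomorphic over $A$.
\end{Thm}

The number $2^\mu$ is the largest possible, since a prime model over $A$ has size $\mu$. By
\cite{Sh72}, ``superstable'' cannot be improved to ``$\omega$-stable''.

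We start from a folklore example, recorded in the introduction of \cite{Ulr}. If the group
$2^\omega$ acts on a set whose points are coloured by elements of $2^\omega$, and the action
translates the colours, then every model containing the whole group realizes every colour.
This gives a prime model which is not atomic. We add a second invariant, the label, and a
function which changes it. Some applications of the function can be undone definably, and
these alter only finitely many digits of the label. The others can produce any label, but
cannot be undone.

\subsection{The Theory}

We regard $2^\omega$ as a compact group under addition modulo $2$. For $r\in2^\omega$ and
$n\le\omega$, let $r^{[n]}$ agree with $r$ below $n$ and be $0$ from $n$ on. The map
$(r,n)\mapsto r^{[n]}$ is continuous on $2^\omega\times(\omega+1)$. This space is compact,
metrizable and zero-dimensional, and it has no isolated points, so we can fix a
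homeomorphism
$$h\colon 2^\omega\to2^\omega\times(\omega+1).$$
Let $S=2^\omega\times2^\omega$, and define $\Phi\colon S\to S\times(\omega+1)$ by
$$\Phi(u,v)=\bigl((r,\,v+r^{[n]}),\,n\bigr),\qquad\text{where }h(u)=(r,n).$$
This is a continuous bijection, hence a homeomorphism. Note that for all $v,w\in2^\omega$,
$$\Phi\bigl(h^{-1}(v+w,\omega),\,v\bigr)=\bigl((v+w,\,w),\,\omega\bigr).\eqno(\#)$$

The vocabulary has three sorts $G$, $X$ and $I$. It has symbols $+$ and $0$ on $G$, an
action $+\colon X\times G\to X$, and functions $f\colon X\to X$ and $\iota\colon X\to I$.
For each $k<\omega$ it has one unary predicate on $G$ and two on $X$. Read as binary digits,
these predicates assign to each $a\in G$ a \emph{colour} $u(a)\in2^\omega$, and to each
$x\in X$ a \emph{state} $s(x)=(u(x),v(x))\in S$. We call $u(x)$ the \emph{colour} and $v(x)$
the \emph{label} of $x$. The \emph{kind} $n(x)\le\omega$ of $x$ is the last coordinate of
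$\Phi(s(x))$. The axioms of $T$ say:
\begin{itemize}
\item[(T1)] $G$ is a vector space over $\mathbb F_2$, and $u\colon G\to2^\omega$ is a
  homomorphism with dense range.
\item[(T2)] $G$ acts freely on $X$, and $s(x+a)=(u(x)+u(a),\,v(x))$.
\item[(T3)] $\Phi(s(x))=(s(f(x)),\,n(x))$.
\item[(T4)] For each $n<\omega$, every $x\in X$ has exactly one $f$-preimage of kind $n$. We
  denote it by $f_n(x)$.
\item[(T5)] Let $\Gamma$ be the multigraph whose vertices are the $G$-orbits and whose edges
  are the elements of $X$, the edge $y$ joining the orbit of $y$ to the orbit of $f(y)$.
  Then $\Gamma$ is a forest. In particular, it has no loops and no multiple edges.
\item[(T6)] $I$ is infinite, $\iota$ is onto, and $\iota(x+a)=\iota(f(x))=\iota(x)$.
\end{itemize}
These are first-order schemes. By continuity, each digit of the state required of $f(x)$ by
(T3) depends on finitely many digits of $s(x)$, and so does the condition $n(x)=n$ for each
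finite $n$.

\begin{Lemma}\label{lem:Exists}
For every infinite set $I_0$, the theory $T$ has a model in which $I=I_0$, $G=2^\omega$ and
$u\rest G$ is the identity.
\end{Lemma}
\begin{proof}
By an orbit we mean here a copy of some $2^\omega\times\{v\}\subset S$, with the evident
action and states. Start with one orbit over each $i\in I_0$, with $f$ nowhere defined, and
repeat the following $\omega$ times. For each existing point $y$ at which $f$ is undefined,
add a new orbit containing a point of the state required by (T3), and let $f(y)$ be that
point. For each existing point $x$ and each $n<\omega$ such that $x$ has no preimage of kind
$n$, add a new orbit containing a point $y$ of state $\Phi^{-1}(s(x),n)$, and put $f(y)=x$.
Each new orbit is attached by one edge and inherits the value of $\iota$ from its neighbour.
The union satisfies (T1)--(T6).
\end{proof}

\subsection{Convex Sets}

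Until we know that $T$ is complete, ``model'' means any model of the axioms.

\begin{Def}
A subset $U=G_U\cup X_U\cup I_U$ of a model of $T$ is \emph{convex} if
\begin{itemize}
\item[(C1)] $G_U$ is a subgroup of $G$, $X_U+G_U=X_U$ and $\iota[X_U]\subset I_U$,
\item[(C2)] $x\in X_U$ and $x+a\in X_U$ imply $a\in G_U$,
\item[(C3)] whenever an edge $y$ lies on a path of $\Gamma$ between two orbits which meet
  $X_U$, both $y$ and $f(y)$ belong to $X_U$.
\end{itemize}
An \emph{isomorphism} of convex sets is a bijection which preserves the sorts, the addition,
the action, $\iota$, the colours and the states, and which preserves the relation $f(x)=y$
in both directions.
\end{Def}

The union of a chain of convex sets is convex. A convex set remains convex in an elementary
extension, because paths of a given length are definable and the path between two vertices
is unique. The \emph{basic extensions} of a convex set $U$ are the following.
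\begin{itemize}
\item[(E1)] Add an element of $I\setminus I_U$.
\item[(E2)] Add $G_U+a$ and $X_U+a$, where $a\in G\setminus G_U$.
\item[(E3)] Add $x+G_U$, where the orbit of $x$ does not meet $X_U$, and either
  $x\in f[X_U]$ or $f(x)\in X_U$.
\item[(E4)] Add $x+G_U$, where $\iota(x)\in I_U$ and no orbit in the component of $x$ meets
  $X_U$.
\end{itemize}
By (C3), the orbits meeting $X_U$ form a subtree in each component in which they occur.
Steps (E1) and (E2) do not change these subtrees, (E3) attaches a leaf to one of them, and
(E4) starts a new one. It follows that a basic extension is convex. It also follows that
(E3) adds exactly one new instance of the relation $f(x)=y$, and that the other steps add
none.

Every element of the model can be reached from $U$ by finitely many basic extensions. This
is clear except for a point whose component meets $X_U$. In that case we follow the path to
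its orbit, using (E2) when necessary to obtain the near end of the next edge and (E3) to
cross the edge, and finish with (E2) if necessary.

\begin{Lemma}\label{lem:Convex}
Every isomorphism between convex subsets of two models of $T$ is elementary. The theory $T$
is complete and superstable.
\end{Lemma}
\begin{proof}
\begin{claim}{1}
In any model of $T$, let $i\in I$, let $O\subset S$ be open and non-empty, let $F$ be a
finite set of orbits, and let $m<\omega$. Then there is $x\in X$ with $\iota(x)=i$ and
$s(x)\in O$ whose orbit has distance greater than $m$ from every member of $F$.
\end{claim}
\begin{claimproof}{1}
We may assume that $O=O_1\times O_2$. Let $w\in O_2$, and consider an orbit with label $v$.
The colours of its points are dense in $2^\omega$. So by $(\#)$ and continuity, it has
infinitely many points $y$ with $v(f(y))\in O_2$, and for each of them the orbit of $f(y)$
contains a point with state in $O$. Thus every vertex of $\Gamma$ has infinitely many
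neighbours which contain a point with state in $O$.

Start from any orbit over $i$, and leave it by an edge which does not lead towards a member
of $F$. Walk $m+1$ steps in all, without turning back, always moving to a neighbour which
contains a point with state in $O$. Since $\Gamma$ is a forest, the last orbit is as
required.
\end{claimproof}

Let $\sigma\colon U\to U'$ be an isomorphism of convex sets. We may assume that both models
are $\kappa$-saturated, where $\kappa>|U|+\omega$. By back-and-forth, it suffices to extend
any such $\sigma$ to an isomorphism from a given basic extension of $U$ onto a basic
extension of $U'$.

For (E1), use any element of $I$ outside $U'$. For (E2), by (T1) and saturation there is
$a'\notin G_{U'}$ with the colour of $a$. Send $z+a$ to $\sigma(z)+a'$ for all
$z\in G_U\cup X_U$. This is well defined by (C2).

For (E3) and (E4), it is enough to find a point $x'$ with $s(x')=s(x)$ which is situated
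over $U'$ as $x$ is over $U$. We then send $x+a$ to $x'+\sigma(a)$ for $a\in G_U$. There are
three cases.
\begin{itemize}
\item Suppose that $x=f(y)$ with $y\in X_U$. Let $x'=f(\sigma(y))$. By (T3), $s(x')=s(x)$.
  If the orbit of $x'$ met $X_{U'}$, then $x'\in X_{U'}$ by (C3), and so $f(y)\in X_U$,
  which is false.
\item Suppose that $z=f(x)\in X_U$. We choose a preimage $x'\notin X_{U'}$ of $\sigma(z)$ of
  kind $n(x)$. If $n=n(x)$ is finite, take $x'=f_n(\sigma(z))$. It is not in $X_{U'}$, since
  otherwise $\sigma^{-1}(x')=f_n(z)=x$. If $n(x)=\omega$, then $x'$ exists by saturation,
  because $\sigma(z)$ has preimages of all finite kinds. By (C3) the orbit of $x'$ does not
  meet $X_{U'}$, and $s(x')=s(x)$ by (T3) and the injectivity of $\Phi$.
\item In the case (E4), Claim~1 and saturation give $x'$ with $s(x')=s(x)$ and
  $\iota(x')=\sigma(\iota(x))$ whose component does not meet $X_{U'}$.
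\end{itemize}
This proves the first statement. Taking $U=\{0\}$, we see that $T$ is complete.

Finally, let $M$ be a model and let $z$ be an element of an elementary extension. The set
$M$ is convex there, and finitely many basic extensions lead from it to a convex set
$U\ni z$. The isomorphism type of $(U,z)$ over $M$ is determined by the following finite
list of data: the form of each step, the colour or state of the element chosen in it, the
earlier element to which that element is attached by $f$ or $\iota$, and an expression for
$z$. Here elements of $U$ are named by terms in the chosen elements and elements of $M$. So
there are at most $|M|+2^\omega$ types over $M$, and $T$ is superstable.
\end{proof}

\subsection{The Prime Models}

\begin{proof}[Proof of Theorem~\ref{thm:Many}]
Let $I_0$ be a set of size $\mu$. Embed the model of Lemma~\ref{lem:Exists} elementarily
into $\mon$, and let $A=2^\omega\cup I_0$. For $x\in X$, let $\la x\ra$ be the closure of
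$\{x\}$ under the action of $2^\omega$, the function $f$, and the functions $f_n$ for
$n<\omega$. By a \emph{section} we mean a family $\bar x=(x_i)_{i\in I_0}$ of points of
$\mon$ with $\iota(x_i)=i$. For a section $\bar x$ put
$$U(\bar x)=A\cup\bigcup_{i\in I_0}(x_i+2^\omega),\qquad
  M(\bar x)=A\cup\bigcup_{i\in I_0}\la x_i\ra.$$
The points $x_i$ lie in different components, so $U(\bar x)$ is convex.

\begin{claim}{1}
$M(\bar x)$ is an elementary submodel of $\mon$. If $s(x_i)=s(x_i')$ for all $i\in I_0$,
then $M(\bar x)$ and $M(\bar x')$ are isomorphic over $A$.
\end{claim}
\begin{claimproof}{1}
Let $U$ be a maximal convex set with $U(\bar x)\subset U\subset M(\bar x)$. Let $y\in X_U$,
and let $x$ be $f(y)$ or some $f_n(y)$. If the orbit of $x$ did not meet $X_U$, then (E3)
would enlarge $U$ inside $M(\bar x)$. So it meets $X_U$, and $x\in X_U$ by (C3). Hence
$U=M(\bar x)$, and this set is convex. It is a substructure of $\mon$ which is closed under
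the functions $f_n$, and by (C2) its graph of orbits is a subgraph of that of $\mon$. So it
satisfies (T1)--(T6), and by Lemma~\ref{lem:Convex} its inclusion into $\mon$ is elementary.

If the states agree, then $\id_A$ and the map $x_i+a\mapsto x_i'+a$ form an isomorphism
$U(\bar x)\to U(\bar x')$. It is elementary, so it extends to an automorphism of $\mon$.
This automorphism maps each $\la x_i\ra$ onto $\la x_i'\ra$.
\end{claimproof}

\begin{claim}{2}
Let $N\supset A$ be a model, $i\in I_0$ and $(r,w)\in S$. Then $N$ contains a point $x$ with
$\iota(x)=i$ and $s(x)=(r,w)$. Consequently, every $M(\bar x)$ is prime over $A$.
\end{claim}
\begin{claimproof}{2}
Take $y\in N$ with $\iota(y)=i$, and let $v$ be its label. After translating by an element
of $2^\omega$, we may assume that the colour of $y$ is $h^{-1}(v+w,\omega)$. By $(\#)$, the
label of $f(y)$ is $w$, and a translate of $f(y)$ has state $(r,w)$.

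So for a given section $\bar x$, the model $N$ contains a section $\bar x'$ with the same
states. Then $M(\bar x')\subset N$, and Claim~1 gives an elementary embedding of $M(\bar x)$
into $N$ over $A$.
\end{claimproof}

\begin{claim}{3}
If $\la x\ra=\la z\ra$, then $v(x)$ and $v(z)$ differ in only finitely many digits.
\end{claim}
\begin{claimproof}{3}
Direct each edge $y$ of $\Gamma$ from the orbit of $y$ to the orbit of $f(y)$. Since
$z\in\la x\ra$, there is a walk from the orbit of $x$ to the orbit of $z$ which never
crosses an edge of kind $\omega$ against its direction. In a forest, a walk crosses every
edge of the path between its endpoints at least once in the direction of that path. So every
edge of kind $\omega$ on the path from the orbit of $x$ to the orbit of $z$ points towards
$z$. Since $x\in\la z\ra$, every such edge also points towards $x$. Hence all edges of the
path have finite kind. By (T3), an edge of finite kind $n$ changes at most the first $n$
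digits of the label.
\end{claimproof}

Suppose that $\sigma\colon M(\bar x)\to M(\bar x')$ is an isomorphism over $A$, and let
$i\in I_0$. The points over $i$ in the two models form the sets $\la x_i\ra$ and
$\la x_i'\ra$. So $\la\sigma(x_i)\ra=\sigma[\la x_i\ra]=\la x_i'\ra$. By Claim~3, the labels
$v(x_i)=v(\sigma(x_i))$ and $v(x_i')$ differ in only finitely many digits.

There are $2^\omega$ labels modulo finite differences, and by Claim~2 the labels of a
section can be prescribed freely. So we get $(2^\omega)^\mu=2^\mu$ prime models over $A$
which are pairwise non-isomorphic over $A$.
\end{proof}

\begin{Remark}
No model is atomic over this set $A$. By Lemma~\ref{lem:Convex} and Claim~2, the types over
$A$ which contain the formula $\iota(x)=i$ form a space homeomorphic to $S$, and $S$ has no
isolated points.
\end{Remark}

\begin{Open}
Can a countable stable theory have two prime models over a set $A$ which are atomic over $A$
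but not isomorphic over $A$?
\end{Open}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Research}

For convenience we collect here the problems raised above.

\begin{Open}
Does Corollary~\ref{cor:Countable} hold for countable $\mathrm{NSOP}_1$ theories? Does it
hold for all countable theories without the strict order property?
\end{Open}

\begin{Open}
Does Theorem~\ref{thm:Unique} have an analogue for singular $\lambda$, and for
$\aleph_\varepsilon$-prime models of supersimple theories?
\end{Open}

\begin{Open}
Can a countable stable theory have two prime models over a set $A$ which are atomic over $A$
but not isomorphic over $A$?
\end{Open}

\end{document}
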